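# Improved Approximation Algorithms for the Traveling Tournament Problem with Long Road Trips

Claude

*Autonomous unpublished manuscript*

## Abstract

The Traveling Tournament Problem (TTP-$k$) asks for a double round-robin schedule of $n$ teams with minimum total travel, in which no team plays more than $k$ consecutive home games or away games. We study metric instances with $k\ge4$. Since 2009, the best approximation ratio has tended to $\frac52$ as $k$ grows. We break this barrier with a deterministic $(\frac73+\varepsilon+O(\frac kn))$-approximation algorithm.

We also improve the best published ratio in every other range of $k\geq 4$. Up to an additive $\varepsilon$, the ratio drops from $1.625$ to $1.400$ for $k=4$, from $1.800$ to $1.734$ for $k=5$, from $5$ to $3.778$ for arbitrary $k$, and from $2.750$ to $2.450$ for the unconstrained problem. The main tool is the home-edge trade-off from capacitated vehicle routing. It becomes stronger in a tournament, where every team is both a depot and a customer.

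## 1 Introduction

In the Traveling Tournament Problem (TTP-$k$), we are given an even number $n$ of teams whose venues lie in a metric space. Each team must visit every other team once. The games take place on $2(n-1)$ days, and every team plays on every day. Two teams may not meet on consecutive days, and no team may have more than $k$ consecutive home games or away games. Teams start and finish at home and travel directly between venues. The goal is to minimize the total distance traveled. The case $k=n-1$ is called the *unconstrained* problem.

Easton, Nemhauser, and Trick [5] introduced the problem in 2001, and it is now a standard benchmark in sports scheduling; see the survey [13]. It is APX-hard for every fixed $k\ge3$ [17].

Yamaguchi et al. [16] built schedules from a Hamiltonian cycle and obtained the ratio $\frac{5k-7}{2k}+O(\frac kn)$ for $k>5$. For fixed $k\geq5$, Zhao, Xiao, and Xu [21] improved this to $\frac{5k^2-4k+3}{2k(k+1)}+\varepsilon$. For $k=4$, the best published ratio is $1.625+\varepsilon$ [19]. For arbitrary $k$, the ratio $5.875$ of Westphal and Noparlik [14] was improved to $5$, and to $4$ when $k\ge\frac n2$ [18]. For the unconstrained problem, Imahori et al. [9] obtained $2.75$.

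The limit $\frac52$ is inherited from the Capacitated Vehicle Routing Problem (CVRP). Cutting a Hamiltonian cycle into trips [7] incurs a connection cost of up to $\mathrm{OPT}$, and the Christofides–Serdyukov cycle [3, 12] costs up to $\frac32\mathrm{OPT}$. Zhao and Xiao [20] showed for CVRP that these two bounds cannot both be tight. Their argument concerns the *home-edges*, which are the edges at the depot in an optimal solution. Heavy home-edges make the spanning tree cheap, and light ones make the connection cost small. This gains $\Theta(\frac1{\sqrt k})$. Blauth, Traub, and Vygen [2] gain about $\frac1{3000}$ by a different method. Both arguments can be applied to each team of a tournament separately, but they leave the ratio above $2.499$ for large $k$.

**Other Related Work.** For $k=2$, ratios $1+O(\frac1n)$ are known [13]. For $k=3$, the first ratio was $2+O(\frac1n)$ [10], and it was later reduced to $\frac{139}{87}+\varepsilon$ [21]. We do not treat these two cases.

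### 1.1 Our Contributions

Our results are as follows. All algorithms are deterministic.

1. We turn any partition of the teams into paths on at most $k$ vertices into a schedule, with relative error $O(\frac kn)$ (Section 4). Earlier schedules of this kind were designed for constant $k$ [21].

2. We obtain the ratio $\frac75+\varepsilon$ for TTP-4 (Section 5), and a better ratio than [21] for every fixed $k\ge5$ (Section 6). Both results combine arguments from [20] with a new bound on matchings.

3. Our main result is the ratio $\frac73+\varepsilon+O(\frac kn)$ (Section 7). We replace the weight of the home-edges by a radius around each team. Large radii make the spanning tree cheap, as in [20]. Small radii say that the depots are close to a constant number of centers. The depots are also the customers, so we can route paths to these centers and obtain a cheap Hamiltonian cycle by matroid intersection. The gain from this trade-off does not vanish as $k$ grows.

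4. The same Hamiltonian cycle algorithm improves the ratios when $k$ is linear in $n$ (Section 8).

| $k$ | 4 | 5 | 6 | 8 | 10 | 100 |
|---|---|---|---|---|---|---|
| Previous | 1.625 [19] | 1.800 [21] | 1.893 [21] | 2.021 [21] | 2.105 [21] | 2.456 [21] |
| Our results | **1.400** | **1.734** | **1.816** | **1.921** | **1.985** | **2.334** |

| $k$ | any $k=o(n)$ | any $k$ | $k\ge n/2$ | $k=n-1$ |
|---|---|---|---|---|
| Previous | 2.500 [16] | 5 [18] | 4 [18] | 2.750 [9] |
| Our results | **2.334** | **3.778** | **3.362** | **2.450** |

*Table 1: Previous and new ratios, with arbitrarily small additive terms omitted.*

## 2 Definitions, Assumptions, and Notations

Let $V$ be the set of teams and $w$ the metric. Distinct teams may be at distance zero. We write $w(F)$ for the total weight of a multiset $F$ of edges, and $w(u,Z)=\min_{z\in Z}w(u,z)$.

We assume that $4\le k\le n-1$, that $n\ge10$, and that $w$ is not identically zero. Instances of bounded size can be solved by enumeration, so an additive $O(\frac1n)$ in a ratio can be replaced by any $\varepsilon>0$.

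A *trip* of team $v$ is a cycle through $v$ and at most $k$ other teams. A trip to a single team uses its edge twice. The two edges of a trip at $v$ are its *home-edges*. An *itinerary* of $v$ is a set of trips that visits every other team exactly once.

We use the following notations.

- $I_v$: a minimum weight itinerary of $v$, with weight $\psi_v$;
- $\psi=\sum_v\psi_v$: the independent lower bound [5], which satisfies $\psi\le\mathrm{OPT}$;
- $\deg(v)=\sum_u w(v,u)$, and $\Delta=\sum_v\deg(v)$;
- $\mathrm{MST}$: the weight of a minimum spanning tree on $V$;
- $H^*$: a minimum weight Hamiltonian cycle on $V$;
- $H_{CS}$: the Christofides–Serdyukov cycle;
- $D$: the largest distance between two teams.

The weight of $H_{CS}$ is at most $\mathrm{MST}$ plus the weight of a minimum perfect matching on the odd-degree vertices of the tree. That matching weighs at most $\frac12w(H^*)$ [3, 12].

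Summing the triangle inequality over all teams gives
$$n\,w(u,v)\le\deg(u)+\deg(v)\quad\text{and}\quad\deg(u)\le\deg(v)+n\,w(u,v).\tag{1}$$

A *path packing* is a partition of the teams into paths with at most $k$ vertices each. For a path $P$ with ends $x$ and $y$, possibly equal, define
$$c(P)=n\,w(P)+\deg(x)+\deg(y).$$
This is the total distance traveled when every team makes one trip along $P$. The cost $c(\mathcal P)$ of a packing is the sum of the costs of its paths.

## 3 Lower Bounds on TTP-$k$

The first lemma is standard. It holds because a trip of $v$ through $u$ weighs at least $2w(v,u)$, and an itinerary can be shortcut to a Hamiltonian cycle.

**Lemma 1** ([7, 16]). *$\frac2k\Delta\le\psi$ and $n\,\mathrm{MST}\le n\,w(H^*)\le\psi$.*

Let $l=\lceil\frac{\sqrt{2k-1}-1}{2}\rceil$ and $\gamma_k=l+\frac{k-1}{2l}$. The itinerary $I_v$ is an optimal solution of unit-demand CVRP with depot $v$ and capacity $k$. The generalized home-edge bound of [20] therefore gives $\frac2k\deg(v)+(1-\frac1k)\mathrm{MST}\le(2-\frac{\gamma_k}k)\psi_v$. Summing over $v$ gives the next lemma.

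**Lemma 2** ([20]). *$\frac2k\Delta+(1-\frac1k)\,n\,\mathrm{MST}\le(2-\frac{\gamma_k}k)\psi$.*

The following bound uses all itineraries at once. The passage from cuts to matchings follows Wolsey [15].

**Lemma 3.** *Let $n\ge2k+2$, and let $M$ be a minimum weight perfect matching on an even set $Q\subseteq V$. Then $(n-1)\,w(M)\le\frac{k}{2(k+1)}\psi$.*

*Proof.* Let $y(e)$ be the total number of times edge $e$ is used by the itineraries $I_v$. Consider a set $S$ of $s$ teams, where $1\le s\le\frac n2$. A team outside $S$ crosses the cut of $S$ at least twice. A team inside $S$ crosses it at least $\frac{2(n-s)}k$ times. So the $y$-value of the cut is at least $\frac2k(n-s)(k+s)$. Moreover,
$$(n-s)(k+s)-(n-1)(k+1)=(s-1)(n-k-s-1)\ge0.$$
Hence $\frac{k}{2(k+1)(n-1)}\,y$ has value at least 1 on every cut. By the Edmonds–Johnson theorem [11], such a vector dominates a convex combination of $Q$-joins. Each $Q$-join can be shortcut to a perfect matching on $Q$. Since $y$ has total weight $\psi$, the lemma follows. ∎

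**Lemma 4.** *Let $L=w(H^*)$. Then $\Delta\le n^2D\,(1-\frac DL)$.*

*Proof.* Place the teams on a circle of length $L$ according to $H^*$. Let $A_u$ be the clockwise arc of length $D\le\frac L2$ that starts at $u$. If $u$ and $v$ are at distance $x$ on the circle, then
$$w(u,v)\le\min\{x,D\}=D-|A_u\cap A_v|.$$
Let $f$ count the arcs covering a point. By Cauchy–Schwarz, $\sum_{u,v}|A_u\cap A_v|=\int f^2\ge\frac{(nD)^2}L$. Summing the displayed inequality over all ordered pairs proves the lemma. ∎

## 4 The Constructions

Our schedules are variants of the circle method, which was also used in [9, 10, 16].

### 4.1 The Basic Construction

Let $N=n-1$, which is odd. Let $\infty$ denote a team of minimum degree, and label the other teams $0,\dots,N-1$. A matrix $\sigma\in\{+1,-1\}^{N\times N}$ is *admissible* if:

- (a) $\sigma(i,j)=-\sigma(j,i)$ for $i\ne j$;
- (b) no two cyclically consecutive diagonal entries equal $+1$;
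- (c) for each $i$, the cyclic sequence formed by row $i$ followed by its negation has no $k+1$ consecutive equal entries.

Such a matrix defines a cyclic timetable on the days $\mathbb Z_{2N}$. Team $i$ meets team $j\neq i$ on days $i+j$ and $i+j+N$. When $j=i$, it meets $\infty$ on those days instead. It plays away on day $i+j$ if $\sigma(i,j)=+1$, and away on day $i+j+N$ otherwise. The other game of the pair is a home game for $i$.

Let $\lambda_i$ be the length of the cyclic route of team $i$ if it stays at home on both days on which it meets $\infty$.

**Lemma 5.** *An admissible matrix yields, in polynomial time, a feasible schedule of weight at most $\sum_i\lambda_i+\frac{5\Delta}N$.*

*Proof.* On day $d$, team $i$ meets $(d-i)\bmod N$, except that the unique $i$ with $2i\equiv d\pmod N$ meets $\infty$. By (a), each pair meets once at each venue, and the two games are $N$ days apart. By (c), the teams $0,\dots,N-1$ have runs of at most $k$ home games or away games.

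Team $\infty$ is at home on the even day $2i$ exactly when $\sigma(i,i)=+1$. It is away on the odd day $2i+N$ under the same condition. By (b), it is never at home on two consecutive even days, and never away on two consecutive odd days. So its runs have length at most 3. Every choice of the first day therefore gives a feasible schedule.

The visits to $\infty$ add at most $2\deg(\infty)$ to $\sum_i\lambda_i$, and the route of $\infty$ has length at most $2\deg(\infty)$. Opening the cyclic timetable adds at most $2w(u,v)$ for each team $u$ that visits a team $v$ on the first day. Over the $2N$ choices of the first day, these terms sum to $2\Delta$. So the best choice adds at most $\frac\Delta N$. Finally, $\deg(\infty)\le\frac\Delta N$. ∎

### 4.2 Schedules from Path Packings

**Lemma 6.** *Let $\mathcal P=\{P_1,\dots,P_m\}$ partition $V\setminus\{\infty\}$ into paths, where $m$ is even and each path has between 2 and $k$ teams. Then we can compute a feasible schedule of weight at most $c(\mathcal P)+\frac{5\Delta}N$.*

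*Proof.* Label the teams consecutively along $P_1,\dots,P_m$. For distinct teams $i\in P_a$ and $j\in P_b$, set
$$\sigma(i,j)=(-1)^{a+b}\operatorname{sgn}(j-i).$$
Set $\sigma(i,i)=+1$ exactly when $i$ is the last team of its path. Conditions (a) and (b) hold.

Consider row $i$, where $i\in P_a$. On $P_a$, the row is a nonempty run of $-1$ followed by a nonempty run of $+1$. On every other path it is constant. Its values on $P_{a-1},P_{a-2},\dots$ alternate starting from $+1$, and its values on $P_{a+1},P_{a+2},\dots$ alternate starting from $-1$. Since $m$ is even, the first and last entries of the row both equal $(-1)^a$. So the sign changes at every boundary between paths, including the passages between the row and its negation. This proves (c).

Team $i$ thus makes one trip along each path other than $P_a$. On $P_a$, it makes at most two trips, along the part after $i$ and along the part before $i$. If $P_a$ has ends $x$ and $y$, their total weight is $w(P_a)+w(i,x)+w(i,y)$. Hence $\sum_i\lambda_i\le c(\mathcal P)$, and Lemma 5 applies. ∎

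**Lemma 7.** *Given any path packing $\mathcal P$ of $V$, we can compute a feasible schedule of weight at most $c(\mathcal P)+\frac{25\Delta}N$.*

*Proof.* By (1) and the triangle inequality, deleting a team from a path does not increase its cost. Also, $c(P)\le2\sum_{u\in P}\deg(u)$ for every path $P$, with equality for a single team.

Delete ten teams of smallest degree, including $\infty$. Pair up the paths that consist of a single team. If one such path remains, pair it with a deleted team other than $\infty$. Eight or nine deleted teams are left, not counting $\infty$. They can be divided into either three or four paths with two or three teams each. Choose the option that makes the total number of paths even.

The cost has increased by at most twice the sum of the ten smallest degrees, which is at most $\frac{20\Delta}n$. Now apply Lemma 6. ∎

### 4.3 Schedules from Hamiltonian Cycles

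Tour partitioning [7] now recovers the bound of Yamaguchi et al. [16], up to the error term.

**Lemma 8.** *Given a Hamiltonian cycle $H$, we can compute a feasible schedule of weight at most $\frac2k\Delta+(1-\frac1k)\,n\,w(H)+\frac{27\Delta}N$.*

*Proof.* Open $H$ into a path from $\infty$ to a second copy of $\infty$. Its cost is $n\,w(H)+2\deg(\infty)$. Delete every $k$-th edge, using the best of the $k$ offsets. Deleting an edge $uv$ changes the cost by $\deg(u)+\deg(v)-n\,w(u,v)$, and these changes sum to $2\Delta-n\,w(H)$ over all edges. Finally, delete the second copy of $\infty$ and apply Lemma 7. ∎

By Lemma 1, every error term $O(\frac\Delta N)$ is $O(\frac kn)\psi$.

## 5 An Improvement for TTP-4

We adapt the algorithm of [20] for CVRP with capacity 4. First compute a minimum weight perfect matching $M^*$ on $V$. Then compute a cheapest packing $\mathcal P$ in which every path is an edge of $M^*$, or two edges of $M^*$ joined by one further edge. The second step is a weighted matching problem whose vertices are the edges of $M^*$.

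The switching argument in the next proof is the one that [20] adapts from Hassin and Rubinstein [8].

**Lemma 9.** *For $k=4$, we have $c(\mathcal P)\le\psi+n\,w(M^*)+\frac{2\Delta}n$.*

*Proof.* Fix a team $v$, and let $v'$ be its partner in $M^*$. Form one group from the teams of each trip of $I_v$, in their order, and one more group containing only $v$. Pad each group to four vertices by appending dummy copies of $v$. The number of dummies is even. Match them with each other to extend $M^*$ to a perfect matching $M^+$.

From each group $(u_1,u_2,u_3,u_4)$, select either $\{u_1u_2,u_3u_4\}$ or $\{u_2u_3,u_4u_1\}$. The selected edges form a perfect matching $B_v$. Let $e_0,\dots,e_4$ be the edge weights along $(v,u_1,\dots,u_4,v)$. The two selected edges weigh at most $e_1+2e_2+e_3$, while $\sum_iw(v,u_i)\le2e_0+e_1+e_3+2e_4$. Summing over the groups gives
$$\deg(v)+w(B_v)\le2\psi_v.\tag{2}$$

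The multigraph $M^+\cup B_v$ consists of alternating cycles. Choose the selections so that the number of cycles is minimum. The two selected edges of a group then lie on the same cycle, since otherwise switching that group would merge two cycles. Hence every cycle has an even number of edges of $M^+$.

Delete all dummies. The affected cycles break into alternating paths, whose ends were joined to copies of $v$. Link these paths into one alternating cycle. By the triangle inequality, the new edges weigh no more than the deleted ones. This cycle contains $v$. If it has an odd number of edges of $M^*$, shortcut the edge $vv'$ and keep it as a separate path. This increases the weight of the edges outside $M^*$ by at most $w(v,v')$.

Every remaining cycle has an even number of edges of $M^*$. There are two ways to cut it into paths of four teams that keep all these edges. Each team is an end in exactly one of the two ways, and each edge outside $M^*$ is kept in exactly one. Averaging the two and using (1) for the edge $vv'$, we obtain
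$$c(\mathcal P)\le\tfrac12\Delta+n\,w(M^*)+\tfrac n2w(B_v)+\deg(v)+\deg(v').$$
Now average over $v$ and apply (2). ∎

Lemma 3 gives $n\,w(M^*)\le(\frac25+O(\frac1n))\psi$. Together with Lemmas 7 and 9, this proves the following.

**Theorem 1.** *For every $\varepsilon>0$, TTP-4 has a $(\frac75+\varepsilon)$-approximation algorithm.*

## 6 An Improvement for TTP-$k$

**Theorem 2.** *For every fixed $k\ge5$ and $\varepsilon>0$, TTP-$k$ has an approximation algorithm with ratio $\frac52-\frac{\gamma_k}k-\frac1{k+1}+\varepsilon$.*

*Proof.* We may assume $n\ge2k+2$. Apply Lemma 8 to $H_{CS}$. By Lemmas 2 and 3, the schedule weighs at most
$$\left(2-\frac{\gamma_k}k+\frac{k-1}k\cdot\frac k{2(k+1)}+O\!\left(\frac kn\right)\right)\psi.\qquad∎$$

The ratio in [21] equals $\frac52-\frac{9k-3}{2k(k+1)}$. Since $\gamma_k\ge3$ for $k\ge5$ and $\gamma_k\ge4$ for $k\ge9$, Theorem 2 is strictly better for every $k\ge5$. However, its ratio still tends to $\frac52$.

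## 7 A Further Improvement for TTP-$k$

In this section we make a trade-off between $H_{CS}$ and a second Hamiltonian cycle. We first give the algorithm for the second cycle, and then define the parameter on which both bounds depend.

### 7.1 A Hamiltonian Cycle from Matroid Intersection

We view a trip as two paths from the depot to a distant customer, as in [2, 6]. Forests with one source and one sink in each tree were used for multiple-path problems in [1]. Here we send both paths of a trip to the same center, so that no parity correction is needed.

**Lemma 10.** *For every integer $t\ge1$, we can compute in $n^{O(t)}$ time a Hamiltonian cycle $H_t$ with the following property. Let $v$ be any team, and let $I$ be any set of cycles through $v$ that visits every other team exactly once. For each $C\in I$, let $u_C\ne v$ be a team on $C$ and let $z_C$ be any team. If the teams $z_C$ take at most $t$ distinct values, then*
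$$w(H_t)\le2w(I)-2\sum_{C\in I}\big(w(v,u_C)-w(u_C,z_C)\big).$$

*Proof.* We enumerate the team $v$, the set $Z$ of values of $z_C$, and the numbers $p_z=|\{C:z_C=z\}|$ for $z\in Z$. There are $n^{O(t)}$ choices. We compute one Hamiltonian cycle for each choice and return the lightest. It suffices to analyze the correct choice.

Let $p=\sum_zp_z\le n-1$. Let $U$ consist of $V\setminus\{v\}$ and $p$ copies of $v$. We use three kinds of elements:

- an *edge* $e$ between two vertices of $U$, with cost $2w(e)$;
- an *entry* at $s\in U$, with cost $2w(v,s)$;
- an *exit* $(u,z)\in U\times Z$, with cost $w(u,z)-w(v,u)$.

A *routing forest* is a spanning forest on $U$ with $2p$ trees, together with one entry and one exit in each tree, such that exactly $2p_z$ exits lead to each $z\in Z$.

**Claim 1.** *A minimum cost routing forest can be found in polynomial time.*

*Claim Proof.* Define two matroids on the elements.

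The first is the direct sum of a graphic matroid and a partition matroid. Its graphic part consists of the edges and the entries, where an entry at $s$ joins $s$ to a new vertex. Its partition part allows $2p_z$ exits to each $z$.

The second is the direct sum of a graphic matroid and a uniform matroid. Its graphic part consists of the edges and the exits, where an exit $(u,z)$ joins $u$ to a new vertex. Its uniform part allows $2p$ entries.

Both matroids have rank $|U|+2p$. In a common base, the edges and entries form a spanning tree of the first graph, and the edges and exits form a spanning tree of the second. So every component of the edges has exactly one entry and one exit, and the common bases are exactly the routing forests. A minimum cost common base can be found by weighted matroid intersection [11]. ∎

**Claim 2.** *A routing forest can be turned into a Hamiltonian cycle whose weight is at most the cost of the forest.*

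*Claim Proof.* Let $K$ be a tree with entry $s$ and exit $(u,z)$. Doubling the edges of $K$ outside its $s$–$u$ path gives a walk from $s$ to $u$ through all of $K$, of weight at most $2w(K)-w(s,u)$. Extend it to a walk from $v$ to $z$. Since $w(s,u)\ge w(v,u)-w(v,s)$, the extended walk weighs at most
$$2w(K)+2w(v,s)+w(u,z)-w(v,u).$$
This is the cost of $K$ with its entry and exit. An even number of these walks end at each $z$, so they can be paired into closed walks through $v$. Concatenate the closed walks and shortcut. ∎

It remains to exhibit a cheap routing forest. Let $C=(v,v_1,\dots,v_j,v)\in I$ with $u_C=v_i$, and let $v_{j+1}$ be a copy of $v$ reserved for $C$. Take the paths $(v_1,\dots,v_i)$ and $(v_{j+1},v_j,\dots,v_{i+1})$. Give them entries at $v_1$ and $v_{j+1}$, and exits $(v_i,z_C)$ and $(v_{i+1},z_C)$.

The edges and entries cost $2w(C)-2w(v_i,v_{i+1})$. By the triangle inequality, the two exits cost at most
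$$2\big(w(u_C,z_C)-w(v,u_C)\big)+2w(v_i,v_{i+1}).$$
Summing over $C\in I$ gives the stated bound. ∎

### 7.2 Generalized Home-Edges

Home-edges can be short merely because a few teams lie near the depot. We therefore disregard a small ball around each depot. The definitions in this subsection are used only in the analysis.

Fix $0<\delta\le\frac14$. Root a minimum spanning tree arbitrarily. Let $\nu(u)$ be the weight of the edge from $u$ to its parent, with $\nu=0$ at the root. Define a probability distribution on $V$ by
$$\pi(u)=\frac1{2n}+\frac{\nu(u)}{2\,\mathrm{MST}}.$$
Let $r_v$ be the smallest radius for which the closed ball around $v$ has probability at least $\delta$. The open ball $B_v=\{u:w(v,u)<r_v\}$ then has probability less than $\delta$, so
$$|B_v|<2\delta n\quad\text{and}\quad\nu(B_v)<2\delta\,\mathrm{MST}.\tag{3}$$

Our trade-off parameter is
$$\Gamma=\frac nk\sum_vr_v.$$
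By Markov's inequality, at least half of the teams lie within distance $\frac2n\deg(v)$ of $v$. They have probability at least $\frac14$, so $r_v\le\frac2n\deg(v)$. With Lemma 1, this gives
$$\sum_vr_v\le\frac{2\Delta}n\quad\text{and}\quad\Gamma\le\frac2k\Delta\le\psi.\tag{4}$$

When $\Gamma$ is large, the spanning tree is cheap. This bound treats the teams as depots.

**Lemma 11.** *$n\,\mathrm{MST}\le(1+4\delta)\psi-\Gamma+\frac{2\Delta}n$.*

*Proof.* We show that every team $v$ satisfies
$$\mathrm{MST}\le\psi_v-(1-2\delta)\frac nk\,r_v+2\delta\,\mathrm{MST}+r_v.\tag{5}$$
This is clear if $r_v=0$, so assume $r_v>0$. Then $v\in B_v$.

Shortcut the teams of $B_v\setminus\{v\}$ from $I_v$. By (3), at least $(1-2\delta)\frac nk$ trips remain, and all their home-edges weigh at least $r_v$. Delete one home-edge from each trip. This leaves a tree on $(V\setminus B_v)\cup\{v\}$.

Now add the parent edge of every non-root team in $B_v$. By (3), these edges weigh at most $2\delta\,\mathrm{MST}$ in total. If the root lies in $B_v$, also join it to $v$, at cost less than $r_v$. Following parent edges from a team in $B_v$ either leaves $B_v$ or reaches the root, so the resulting graph is connected. This proves (5).

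Sum (5) over all teams, and use (4) and $n\,\mathrm{MST}\le\psi$. ∎

When $\Gamma$ is small, the cycle of Lemma 10 is cheap. This bound treats the teams as customers.

**Lemma 12.** *For $t=\lceil\frac1\delta\ln\frac1\delta\rceil+1$, we have $n\,w(H_t)\le(2+\delta)\psi-\frac2k\Delta+2\Gamma$.*

*Proof.* Let $Z$ consist of $t-1$ independent samples from $\pi$. For each team $u$, the set $Z$ misses the closed ball of radius $r_u$ around $u$ with probability at most $(1-\delta)^{t-1}\le\delta$. So the expectation of $w(u,Z\cup\{v\})$ is at most $r_u+\delta\,w(u,v)$. Hence some choice of $Z$ satisfies
$$\sum_v\sum_uw(u,Z\cup\{v\})\le n\sum_ur_u+\delta\Delta=k\Gamma+\delta\Delta.\tag{6}$$

Fix this $Z$ and a team $v$. Define $g(u)=w(v,u)-w(u,Z\cup\{v\})$, so that $g\ge0$ and $g(v)=0$. For each trip $C\in I_v$, let $u_C\neq v$ maximize $g$ on $C$, and let $z_C$ be a team of $Z\cup\{v\}$ nearest to $u_C$. A trip visits at most $k$ teams besides $v$, so $\sum_Cg(u_C)\ge\frac1k\sum_ug(u)$. Lemma 10 gives
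$$w(H_t)\le2\psi_v-\frac2k\deg(v)+\frac2k\sum_uw(u,Z\cup\{v\}).$$
Sum over $v$, and use (6) and $\frac2k\Delta\le\psi$. ∎

### 7.3 Trade-off Between the Two Cycles

**Theorem 3.** *For every fixed $\varepsilon>0$, TTP-$k$ has a polynomial-time approximation algorithm with ratio $\frac73+\varepsilon+O(\frac kn)$. Here $k$ is part of the input, and the constant in the $O(\cdot)$ term is absolute.*

*Proof.* Let $\delta=\min\{\frac\varepsilon3,\frac14\}$, and choose $t$ as in Lemma 12. The algorithm applies Lemma 8 to the lighter cycle $H$ among $H_{CS}$ and $H_t$. It runs in $n^{O(t)}$ time.

By Lemmas 1 and 11,
$$n\,w(H_{CS})\le\left(\frac32+4\delta\right)\psi-\Gamma+\frac{2\Delta}n.$$
Add $\frac23$ of this inequality to $\frac13$ of the inequality in Lemma 12. The terms in $\Gamma$ cancel, and we obtain
$$n\,w(H)\le\left(\frac53+3\delta\right)\psi-\frac13\cdot\frac2k\Delta+\frac{4\Delta}{3n}.$$
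By Lemmas 8 and 1, the schedule weighs at most
$$\left(\frac53+3\delta\right)\psi+\frac23\cdot\frac2k\Delta+O\!\left(\frac\Delta n\right)\le\left(\frac73+\varepsilon+O\!\left(\frac kn\right)\right)\psi.\qquad∎$$

## 8 Improvements for Arbitrary $k$

When $k$ is linear in $n$, the terms of order $\frac\Delta N$ are no longer negligible. We first give three schedules with explicit constants. Part (ii) is the single-trip construction underlying [9].

**Lemma 13.** *Given a Hamiltonian cycle $H$, we can compute feasible schedules of weight at most:*

- *(i) $n\,w(H)+(2m+5)\frac\Delta N$, where $m=2\lceil\frac N{2k}\rceil$;*
- *(ii) $n\,w(H)+\frac{5\Delta}N$, if $k=N$;*
- *(iii) $(n+3)\,w(H)+\frac{5\Delta}N+n\min\{4D,\frac43w(H^*)\}$, if $k>\frac N3$.*

*Proof.* Shortcut $\infty$ from $H$ to obtain a cycle $H'$, and label the teams along $H'$. Labels are taken modulo $N$.

For (i), cut $H'$ into $m$ paths whose sizes differ by at most one. These sizes are at most $k$. They are at least 2, because $m<\frac N4+2\le\frac N2$. Over the $N$ rotations of the cuts, each team is an end $2m$ times. So the best rotation costs at most $n\,w(H)+\frac{2m\Delta}N$, and Lemma 6 applies.

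For (ii) and (iii), take signs $g(1),\dots,g(N-1)$ with $g(x)=g(N-x)$. For $0\le i<j<N$, set $\sigma(i,j)=g(j-i)=-\sigma(j,i)$, and set all diagonal entries to $-1$. Conditions (a) and (b) hold. Starting on day $2i+1$, the signs of team $i$ are $g(1),\dots,g(N-1),+1$, followed by their negations. Its opponents in each half are $i+1,\dots,i+N-1,\infty$.

For (ii), let $g\equiv+1$. All runs have length $N$, and $\lambda_i=w(H')$. Lemma 5 gives the bound.

For (iii), let $h=\lfloor\frac N3\rfloor$, and let $g(x)=-1$ exactly when $h<x<N-h$. The runs have lengths $h$, $N-2h-1$, and $h+1$, all of which are at most $h+1\le k$. The trips of team $i$ arise from $H'$ by returning home just after $i+h$ and just before $i-h$. Thus
$$\sum_i\lambda_i\le N\,w(H')+4A,\qquad\text{where } A=\sum_iw(i,i+h).$$

Clearly $A\le ND$. Also, the triangle on $i$, $i+h$, and $i+2h$ weighs at most $w(H^*)$, and $i+3h$ is at most two steps from $i$ on $H'$. Summing over $i$ gives $3A\le N\,w(H^*)+2w(H')$. Now apply Lemma 5. ∎

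The remaining trade-off is governed by the diameter. A small diameter makes the extra terms small, and a large diameter makes the cycle $H_1$ of Lemma 10 cheap.

**Theorem 4.** *For every $\varepsilon>0$ and arbitrary $k\ge4$, TTP-$k$ has a $(\frac{34}9+\varepsilon)$-approximation algorithm. The ratio improves to $\frac{121}{36}+\varepsilon$ if $k\ge\frac n2$, and to $\frac{49}{20}+\varepsilon$ if $k=n-1$.*

*Proof.* Suppose first that $k\le\frac N3$, so that $m\ge4$. Apply Lemma 13(i) to $H_{CS}$. By Lemma 1, the ratio is at most $\frac32+\frac{(2m+5)k}{2N}$. If $m=4$, the second term is at most $\frac{13}6$. If $m\ge6$, then $\frac kN<\frac1{m-2}$, and the second term is at most $\frac{17}8$. So the ratio is at most $\frac{11}3<\frac{34}9$.

In the remaining cases we use $H_1$. Let $L=w(H^*)$ and $x=\frac DL$. Apply Lemma 10 with $I=\{H^*\}$, choosing $v$ and $u_C=z_C$ at distance $D$. Together with Lemmas 4 and 1, this gives
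$$w(H_1)\le(2-2x)L,\qquad\frac\Delta N\le\frac nN\,x(1-x)\,nL,\qquad nL\le\psi.$$
We omit additive terms $O(\frac1n)$ from the ratios below.

**Case 1: $k=n-1$.** Lemma 13(ii) gives the ratio $2+3x-5x^2\le\frac{49}{20}$.

**Case 2: $k\ge\frac n2$.** Lemma 13(i), with $m=2$, gives the ratio $2+7x-9x^2\le\frac{121}{36}$.

**Case 3: $k>\frac N3$.** Lemma 13(iii) gives the ratio $2+3x-5x^2+\min\{4x,\frac43\}$. This function increases up to $x=\frac13$ and decreases afterwards. Its maximum is $\frac{34}9$. ∎

## 9 Concluding Remarks

We have shown that TTP-$k$ can be approximated within $\frac73+\varepsilon$ whenever $k=o(n)$, and we have improved the published ratio for every $k\ge4$. The main step uses one radius in two ways: it bounds the home-edges of a team from below, and it bounds the distance from that team to a small set of centers from above.

We do not claim that any of these ratios is tight. In particular, we have not reached $\frac73$ when $k$ is linear in $n$, because the special team and the opening of the cyclic timetable then cost a constant fraction of the lower bound. It remains open whether a ratio below 2 is possible for all $k$.
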